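# Breaking the two-for-one barrier for Maker in the percolation game on $\mathbb Z^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Falgas-Ravry proved that Maker wins the $(m,b)$ percolation game on $\mathbb Z^2$ when $m\ge 2b$, and asked whether this can be improved, even to $m=2b-1$. We prove that Maker wins when $m\ge(2-\varepsilon)b$, for an absolute constant $\varepsilon>0$. The same strategy shows that when $b\ge(2-\varepsilon)m$, Breaker wins against every finite head start. The strategy resembles the path-bending idea used by Hamkins and Leonessi in infinite Hex.

## 1. Introduction

In the $(m,b)$ *percolation game*, Maker and Breaker alternately claim $m$ and $b$ unclaimed edges of $\mathbb Z^2$, Maker first. Breaker wins if at some time deleting his edges leaves the origin in a finite component. Otherwise Maker wins. In the *$c$-boosted* game Maker claims $c$ extra edges on her first turn.

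**Previous results.** Day and Falgas-Ravry [2] showed that Maker wins if $m=b=1$ or $m\ge2b$, and that Breaker wins if $b\ge2m$. They asked whether the ratio $b/m$ has a critical value, and who wins the $(2b-1,b)$ game. The factor $2$ is sharp for their related game of crossing a long strip [1].

Dvořák, Mond and Souza [3] call this factor the *perimetric barrier*. They broke it on Breaker's side, showing that he wins the unboosted game if $b\ge(2-\frac1{14}+o(1))m$. For arbitrary boosts they proved that he wins if $b\ge 2m$, within $(2c+4)(2c+5)(\lceil (2c+2)/m\rceil+1)$ rounds. See [4] for a later survey. To my knowledge, neither Maker's bound $m\ge 2b$ nor the boosted bound $b\ge 2m$ has been improved.

**Theorem 1.** *There is $\varepsilon>0$ such that Maker wins the $(m,b)$ percolation game on $\mathbb Z^2$ whenever $m\ge(2-\varepsilon)b$.*

Thus Maker wins the $(2b-1,b)$ game for all large $b$, and the critical ratio, if it exists, exceeds $1/2$.

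**Theorem 2.** *There is $\varepsilon>0$ such that, whenever $b\ge(2-\varepsilon)m$, Breaker wins the $c$-boosted game for every $c$. For large $m$ he wins within $O(1+c/m)$ rounds.*

Our $\varepsilon$ is very small. We do not determine the critical ratio or settle small cases such as $(3,2)$.

**The idea.** Our strategy resembles one for two-for-one infinite Hex, where Hamkins and Leonessi [5, §6] fix a target path and answer each attack on it with two stones. Occasionally they *bend* the path around an attack. This saves a move, which is spent completing the path outward from the centre. They save infinitely many moves, whereas we need to save a positive proportion.

Our target path is the positive $x$-axis. Maker can seal off any obstacle at a cost of two edges per Breaker edge, an accounting familiar from the Angel strategies of Kloster [6] and Máthé [8]. She bends whenever this lowers the cost. Long monotone walls offer no saving, so she also caps the ends of walls while they grow. If Breaker builds past a cap, one side of the cap can be reused in a bend. We show that Breaker could win only if bends were rare, and that they cannot be rare.

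## 2. Bookkeeping

We fix a large integer $h_0\ge1000$, then a large integer $K$, then a small $\delta>0$. For large $b$ put
$$\varepsilon=\delta^{10},\quad m=\lceil(2-\varepsilon)b\rceil,\quad r=\lfloor b/1000\rfloor,\quad H=\lceil\delta b\rceil,\quad a=\lceil\delta^2b\rceil .$$
Large $b$ suffices for Theorem 1, since after decreasing $\varepsilon$ the other cases follow from [2]. Constants in $O(\cdot)$ may depend on $h_0$ and $K$ only. The constants $C_1,C_2,C_3$ depend on no parameter. Distances are $\ell^1$. Maker may pass moves, since extra edges never harm her.

### The board

Maker plays in the closed lower half-plane. Its unit squares are *cells*, and we locate a cell by its south-west corner. The dual graph $D$ has as vertices the cells and two terminals $s,t$. A lattice edge joins the two cells it separates. An edge on the $x$-axis joins the cell below it to $s$ if it lies on the positive half-axis, and to $t$ otherwise.

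Call Breaker's edges *stones*. By planar duality, he can win only if his stones join $s$ to $t$ in $D$. Write $x(e)$ for the abscissa of the midpoint of $e$.

Maker declares some edges permanently *closed*, including all those she claims. The others are *open*. An open edge is *live* if it is a stone, and *free* otherwise. She also contracts some disjoint finite sets of cells, called *hubs*. We count $s$ as a hub. Cells outside hubs are *ordinary*.

Let $D^*$ be the graph obtained by these contractions and by deleting closed edges. As in Lehman's analysis of the switching game [7], she maintains the following invariant.

> **(I)** If a set $B$ contains all stones and none of Maker's edges, and $B$ joins $s$ to $t$ in $D$, then its open edges join $s$ to $t$ in $D^*$.

Claims and contractions preserve (I). So does closing a *redundant* edge, meaning a loop or an edge whose ends are joined by other live stones. So does closing all edges meeting a vertex set that avoids $s,t$ and has at most one open edge leaving it.

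A new stone that is redundant is closed at once, so the live stones form a forest $F$ in $D^*$. Its component $F_s$, rooted at $s$, will contain every hub. None of our operations changes the parent edge of a surviving vertex of $F_s$. It suffices to keep $t$ out of $F_s$.

Some ordinary cells will be labelled *pinched*. A pinched cell has at least two closed edges and at least one live stone. Pinched cells are at mutual distance at least $1000$. The label is dropped when the cell is pruned, as defined below, or put in a hub. Let $\pi(Y)$ and $u(Y)$ count the pinched and unpinched cells of $Y$. Walking around a tree $Y$ of cells with $n$ edges gives
$$\pi(Y)\le 1+n/500. \tag{1}$$

### Pruning

Deleting a live stone splits its component of $F$ in two. A part $Q$ consisting of ordinary cells is a *branch*. The deleted stone is its *stalk*, and the end of the stalk in $Q$ is its root. Depth is measured from this root.

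To *prune* $Q$, Maker claims all free edges leaving it and closes all edges meeting it. There are $2|Q|+1$ incidences between cells of $Q$ and edges that are not live. So pruning takes at most
$$\operatorname{cost}(Q)=2u(Q)+1$$
moves. She always uses exactly this many, passing if necessary.

### Bending

For a finite set $O$ of cells, let $\partial O$ be its edge boundary. Define $\operatorname{price}(O)$ as the sum of two numbers:

- the number of open edges of $\partial O$;
- the number of columns, from the westmost to the eastmost column of $O$, containing no open horizontal lattice edge of $\partial O$.

Let $V$ be the set of ordinary cells of $F_s$ in $O$. Call $O$ *profitable* if its diameter and price are at most $100Kb$, and
$$2u(V)\ge\operatorname{price}(O)+10a .$$
To *bend* around a profitable set $O$, Maker does the following, using no moves.

1. Take the ordinary cells of $O$, omitting each pinched cell outside $F_s$ that has no live stone with both ends in $O$. Contract them to a new hub $Z$.
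2. Choose a cell of $V$ nearest to $s$ in $F$, and keep its parent edge as the parent edge of $Z$. Close the parent edges of the other cells of $V$.
3. Close all loops and all free edges from $Z$ to older hubs. Close enough stones at $Z$, from components formerly outside $F_s$, to leave a forest with the same connectivity.

Every edge closed here is redundant. A position with no profitable set is *settled*. Each bend absorbs an ordinary cell incident with a live stone, so repeated bending reaches a settled position.

### The potential

The *exits* of a hub are its open edges at creation, other than its parent edge. An exit is *paid* unless it is the parent edge of an older hub.

Tile the plane with half-open $a\times a$ squares. Order them by vertical strips from west to east, and from south to north within a strip. An edge belongs to the tile containing its midpoint. A hub's *current tile* is the first tile containing one of its open exits. A hub with no open exit is *finished*.

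The *budget* $\beta(Z)$ is $\beta_0(Z)$ minus the number of closed paid exits in or before the current tile. For a finished hub we subtract all paid exits. Here $\beta_0(s)=0$, and $\beta_0(Z)=\operatorname{price}(O)+a+3$ for a hub made from $O$. Budgets never increase.

Let $U$ be the number of live stones minus the number of pinched cells, so $U\ge0$. Define
$$\Phi=2U+\sum_Z\beta(Z).$$
A new stone raises $\Phi$ by at most $2$. Pruning $Q$ lowers it by at least $\operatorname{cost}(Q)-1$.

**Lemma 3.** *A bend lowers $\Phi$ by at least $8a$. A hub $Z\ne s$ with parent edge $e$ has $\beta(Z)\ge0$, and $\beta(Z)\ge x(e)-x(f)$ for every open exit $f$. For every open exit $f$ of $s$, we have $\beta(s)\ge -x(f)-a-1$.*

*Proof.* A bend closes $|V|-1$ parent edges. It also closes a separate stone for each absorbed pinched cell outside $V$. So $\Phi$ falls by at least $2u(V)-2-\beta_0(Z)\ge8a$.

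A paid exit of $Z$ either lies in $\partial O$ or leads to an omitted pinched cell. The only other open edge of such a cell is a live stone in $\partial O$, which is not an exit. So the paid exits inject into the edges counted by the price, with $x$ changing by at most $1$. Hence $\beta(Z)\ge0$.

If $f$ is open, every exit subtracted from $\beta_0(Z)$ has abscissa below $x(f)+a$. Every column with centre in $(x(f)+a+1,\ x(e)-\frac12]$ contributes a further unit to the price. There are at least $x(e)-x(f)-a-3$ such columns, which gives the second inequality. The bound for $s$ is immediate. ∎

## 3. Settled positions

Let $Y$ be a tree of cells with $n$ edges, whose coordinates range over intervals of lengths $d_x,d_y$. Its *excess* is $E(Y)=n-d_x-d_y$. Equivalently, each grid line crossed $j\ge1$ times contributes $j-1$. Three facts follow.

- **(E1)** $E(Y)$ is at least the total excess of any family of edge-disjoint subtrees.
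- **(E2)** Let $P_x$ be a path of $Y$ from a westmost to an eastmost cell, and define $P_y$ similarly. At most $E(Y)$ edges lie outside $P_x\cup P_y$.
- **(E3)** If $Y$ is a path from $p$ to $w$, then $|p-w|\ge n-2E(Y)$. Its *overhang*, the greatest distance it extends east or west beyond both ends, is at most $E(Y)$.

A *track* is a path of pruned cells with at most $b$ steps. Following its south-west corners gives a lattice path of closed edges.

A *route* between cells $p,w$ of $Y$ is a lattice walk from $p$ to $w$ below the axis, made alternately of *links* and tracks, starting and ending with a link. A link is any walk, possibly trivial, that visits the south-west corner of a cell of $Y$.

**Lemma 4.** *In a settled position, let $Y\subseteq F_s$ be a tree of ordinary cells with $n\le2Kb$ edges.*

*(a) A rectangle of cells with perimeter $\ell\le100Kb$ contains at most $\ell/2+5a$ unpinched ordinary cells of $F_s$.*

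*(b) $E(Y)\le\pi(Y)+6a$.*

*(c) Suppose $Y$ is a path, and a route between its ends has links of total length $k$ and tracks of overhang at most $\omega\le b$. Then*
$$n-k\le4\pi(Y)+2\omega+21a .$$

*Proof.* The price of a rectangle is at most its perimeter, which gives (a). The bounding rectangle of $Y$ has perimeter $2n+4-2E(Y)$, which gives (b).

For (c), assume $k<n$. Let $p,w$ be the ends and $\rho$ the route. We add edge sets modulo $2$. Let $\alpha$ be the lattice path through the south-west corners of $Y$. Then $\alpha+\rho=\partial O_0$ for a finite set of cells $O_0$. Put
$$O=O_0\cup Y,\qquad J=\rho+\partial(O_0\setminus Y).$$
The odd-degree points of $J$ are $p$ and $w$. We can therefore choose $J'\subseteq J$ with one horizontal edge in each column between $p$ and $w$, and one vertical edge in each row between them. Thus $|J'|=|p-w|$.

Every edge of $\alpha$ is a side of a cell of $Y$, and hence so is every edge of $J$. Moreover, each edge of $J$ lies on $\rho$ or has both its cells in $O$.

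List the $2n+4$ incidences between cells of $Y$ and edges not in $Y$, together with the $k$ link edges. Every open edge of $\partial O$ appears on the list. For each edge of $J'$, strike out one entry as follows.

- If it is a stone of $Y$, it is not in $\partial(O_0\setminus Y)$, so it lies on $\rho$. Being open, it lies on a link. Strike that link entry. This edge is not in $\partial O$.
- Otherwise strike one of its incidences. If the edge is open and in $\partial O$, it lies on a link and so is still listed.

The remaining list still covers the open edges of $\partial O$. It contains a horizontal edge in each column that meets $Y$, since such a column had at least two incidences. It also contains one in every other column crossed by a link. At most $2\omega$ further columns lie in the range of $O$. Hence
$$\operatorname{price}(O)\le2n+4+k-|p-w|+2\omega .$$
The diameter and price are below $100Kb$, but $O$ is not profitable. So $|p-w|-k\le2\pi(Y)+2\omega+10a+2$. By (E3) and the bound $E(Y)\le\pi(Y)+5a+1$ from the proof of (b), this gives (c). ∎

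## 4. Markers

A *marker* has an integer *weight* $h\in[h_0,H]$ and a *territory*. The territory is a tree with at least $h$ stones. When the marker is made, these stones are live and their cells are ordinary. The marker is *intact* while this remains so, and *damaged* afterwards. Existing markers have edge-disjoint territories.

A *marking move* uses a branch $Q$ of depth exactly $5h$, which need not lie in $F_s$. The markers having a stone in $Q$ must be intact and have total weight at most $h/2$. There are two cases.

**Knots.** Suppose $E(Q)\ge h/100$. Let $Q'=Q$ if $Q$ has at most $30h$ edges, and otherwise let $Q'$ be a subtree with $30h$ edges. Since $d_x+d_y\le20h$, we have $E(Q')\ge h/100$. The new marker is a *knot*, and it costs no moves.

**Caps.** Otherwise put $Q'=Q$, which has at most $21h$ edges. Take a path $c_0,\dots,c_{5h}$ from the root and cut it into five blocks of $h$ steps, numbered $0$ to $4$. Let $\Delta_j$ be the nonempty set of directions used at least $h/100$ times in block $j$. There are only four directions, so for some $j\ge1$ we have $\Delta_j\subseteq\bigcup_{i<j}\Delta_i$.

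If $h=H$, put $k=jh$. If $h<H$, choose $k\in[jh,jh+h/10]$ such that $c_k$ has degree at most $3$ in $F$ and is at distance at least $1000$ from every pinched cell. If there is no such $k$, the move is *blocked* and is not made.

Prune the branch beyond $c_kc_{k+1}$. If $h<H$, spend one more move to ensure that a second edge at $c_k$ is closed, and label $c_k$ pinched. The new marker is a *cap*, with *stem* $c_0\dots c_k$, *type* $\Delta_j$, and track $c_{k+1}\dots c_{(j+1)h}$.

In both cases the new marker has weight $h$ and replaces the markers having a stone in $Q'$. Its territory is the union of $Q'$ and their territories, less the stones just pruned.

We record four properties.

- **(M1)** A cap costs at most $50h$ moves. It lowers $\Phi$ by at least its cost, except that we lose $1$ when $h=H$. A cap of weight $H$ costs at least $H$.
- **(M2)** A stem has at least $h/100$ steps in each direction of its type. By (E3), the track has displacement $v$ with $0.8h\le|v|\le h$. Each coordinate of $v$ points in a direction of the type or has size below $h/100$.
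- **(M3)** The *history* of a marker consists of itself and all markers it has replaced, recursively. The weights in this history sum to at most $2h$. So their trees $Q'$ form a connected set of at most $60h$ stones, and they pinch at most $2h/h_0$ cells. Any of those cells that is still pinched lies in the territory.
- **(M4)** If a move is blocked, at least $h/20$ cells of $Q$ are at distance less than $1000$ from pinched cells. Indeed, by (E2), $Q$ has at most $h/100+4$ leaves, and hence at most $h/200+2$ cells of degree $4$.

**Lemma 5.** *With $Y$ as in Lemma 4, the intact markers whose territories lie in $Y$ have total weight at most $C_1(H+\pi(Y))$.*

*Proof.* By (E1), the knots weigh at most $100E(Y)$ in total. By (E2), the caps having more than $h/200$ stem edges outside $P_x\cup P_y$ weigh at most $200E(Y)$. Lemma 4(b) bounds both totals.

A stem using edges of both $P_x\setminus P_y$ and $P_y\setminus P_x$ passes through an end of $P_x\cap P_y$, or of the path connecting $P_x$ to $P_y$. There are at most eight such stems.

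Every remaining stem has all but $h/200$ of its edges on a single path $P\in\{P_x,P_y\}$. Classify these caps by $P$, by direction along $P$, and by type. There are at most $60$ classes. Fix one, of total weight $w$. List its caps in order along $P$, with weights $h_i$, and let $p_i$ be the last cell of the $i$th stem on $P$.

Start with $i=1$, and let $i'$ be least with $h_{i+1}+\dots+h_{i'}\ge200h_i$. The segment of $P$ from $p_i$ to $p_{i'}$ has at least $h_i$ steps in each direction of the type. If its length is $\ell$, then (M2) gives
$$|p_{i'}-p_i-v_i|\le\ell-|v_i|+0.04h_i .$$
The $i$th track starts within $h_i/200+1$ of $p_i$. So we may replace the segment by this track and two links of total length at most $\ell-h_i/2$.

Repeat from $i'$ until no further step is possible. Since $h_i+\dots+h_{i'-1}\le201h_i$, the caps whose tracks are used weigh at least $w/201-H$. The resulting route along $P$ has $n-k\ge(w/201-H)/2$, where $n$ is the length of $P$. Apply Lemma 4(c) with $\omega=H$. ∎

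## 5. The strategy

Each of Maker's turns has three phases.

**Marking.** She makes unblocked marking moves until none is available or fewer than $m/2$ moves remain. In the latter case the turn is *busy*. The phase terminates, because each move increases the total weight, which is at most the number of stones.

**Bending.** She bends until the position is settled.

**Sealing.** Let $\mu$ be her number of remaining moves. Initially $\mu\ge0.9b$. In this phase she discards each finished hub by closing its parent edge.

To find the *active* hub, start at $s$. Whenever another hub descends through an open exit in the current tile, pass to that hub and repeat. She works on the active hub until its current tile is exhausted, and then chooses again.

Each open exit in this tile is free or is the stalk of a branch $Q$. Its cost is $1$ or $\operatorname{cost}(Q)$ respectively. She takes an exit of largest cost. If she can afford it, she claims it or prunes its branch, and continues. This lowers the hub's budget, so $\Phi$ falls by at least the full cost.

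If she cannot afford it and $\mu<\varepsilon b$, she passes. Otherwise she ends the turn with a *final pruning*. She takes a minimal branch $Q_0\subseteq Q$ of cost greater than $\mu$. By minimality and (1), $|Q_0|\le4b$. She repeatedly prunes a branch of $Q_0$ whose cost is between $\mu/4$ and $\mu$, updating $\mu$, until $\mu<\varepsilon b$.

Such a branch always exists. What remains of $Q_0$ costs more than $\mu$, and a minimal branch of cost above $\mu$ has at most three child branches. The most expensive of these will do. A final pruning removes $O(\log(1/\delta))$ branches.

### Consequences of a defeat

Suppose $t$ joins $F_s$, and stop at the first such moment. Let $T$ be the number of turns Breaker has begun, so that Maker has completed $T$ turns. Let $N$ be the number of bends, and $G\ge8aN$ the total decrease of $\Phi$ they caused. For large $b$,
$$\Phi\le3\varepsilon bT-G. \tag{2}$$

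Let the live $s$–$t$ path have $n$ stones, the first with abscissa $X$. Maker's first turn claims $m$ exits of $s$, so $X\ge m-a\ge b$. The last stone has negative abscissa. The abscissa falls by at most $1$ at an ordinary cell, and by at most $\beta(Z)$ at a hub $Z$. Lemma 3 therefore gives
$$X\le n+\sum_{Z\ne s}\beta(Z),\qquad \Phi\ge2U-n-a-1 .$$
At most $n/1000+N+1$ pinched cells lie on the path. Every other pinched cell has its own live stone off the path. So $n\le1.002(U+N+1)$, and (2) gives
$$0.99U+G\le3\varepsilon bT+2N+a+3 .$$
If $N\ge1$, the last three terms total at most $G/2$. If $N=0$, then $n\ge X\ge b$, and they total at most $U/2$. Hence
$$U+G=O(\varepsilon bT),\qquad M:=N+X/b=O(\delta^8T). \tag{3}$$

Let $\Omega$ be the union of $[0,X+a]\times\{0\}$ and all hubs made by bends. It is covered by $O(M)$ discs of radius $O(b)$. We will show that (3) is impossible.

Call a turn *deep* if its sealing phase goes straight to a final pruning, and *shallow* otherwise. The *site* of a deep turn is the root of its $Q_0$.

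**Lemma 6.** *A disc of radius $O(b)$ contains the sites of $O(1)$ deep turns. There are $O(\delta^4T)$ shallow turns.*

*Proof.* A *stroke* is a descending path with $r$ edges in a branch pruned during sealing. It was live in a settled position, so its excess is at most $r/400$, by (1) and Lemma 4(b).

Two strokes from different turns cannot have both pairs of corresponding ends within $r/10$ of each other. Otherwise the earlier would be a track in a route for the later, with $n-k\ge0.8r$, contrary to Lemma 4(c). So only $O(1)$ turns have a stroke meeting a given disc of radius $O(b)$.

The first branch pruned in a deep turn has at least $0.1b$ unpinched cells. By Lemma 4(a) it contains a stroke, which is within $4b$ of the site. This proves the first claim.

At most $O(\delta^{-4}M)$ turns exhaust a current tile, and at most $O(M)$ turns deal with $b/4$ or more exits. In any other shallow turn Maker works at a single tile. Because she takes the largest cost first, she spends at least half of her sealing moves before the final pruning. The complete branches she prunes thus contain at least $0.1b$ unpinched cells. By Lemma 4(a), one of them contains a stroke starting next to that tile. There are $O(M)$ such turns. ∎

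Let $W$ be the total weight of the markers existing at the end. Let $\Pi$ be the number of cells ever pinched. By (M1) and (M3),
$$\Pi\le2W/h_0,\qquad \#\{\text{busy turns}\}=O(W/b). \tag{4}$$
We now fix $h_0\ge\max\{1000,4(C_1+1)\}$.

**Lemma 7.** $W=O(\delta\log(1/\delta)\,bT)$.

*Proof.* Call a stone *exceptional* in any of these cases:

- it is live at the end;
- it was closed by a bend or by discarding a hub;
- it was pruned in the sealing phase of a shallow turn, or of a deep turn whose $Q_0$ is within $b$ of $\Omega$.

The number of stones closed by bends is at most $(G+\sum\beta_0)/2$ plus the number of pinch labels dropped in bends. A sealing phase prunes at most $b$ unpinched cells. So (3) and Lemma 6 give at most $O(\delta^4bT)+\Pi$ exceptional stones. This also bounds the total weight of markers whose stones are all exceptional.

Consider any other marker existing at the end. No cap has pruned its territory since it was made, for that would have replaced it. So one of its stones was pruned in a deep turn farther than $b$ from $\Omega$. By (M3), its territory never meets a hub.

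Consequently the territory either contains a stalk of some final pruning, or lay intact inside one branch pruned in a deep turn. There are $O(T\log(1/\delta))$ such stalks and branches. Each stalk accounts for weight at most $H$, and Lemma 5 applies to each branch. Therefore
$$W\le O(\delta\log(1/\delta)\,bT)+(C_1+1)\Pi .$$
By (4), the last term is at most $W/2$. ∎

## 6. Long paths force bends

The set $\Omega$ and the cells pruned in shallow sealing phases are covered by $O(\delta^4T)$ discs of radius $O(b)$. By Lemma 6, for small $\delta$ we can choose $\kappa T$ sites that are more than $10Kb$ from these sets and from each other. Here $\kappa>0$ is independent of $\delta$.

Discard each chosen site having at least $10^{-9}b$ ever-pinched cells within distance $2Kb$. By (4), this discards $O(W/b)$ sites.

**Lemma 8.** *Within distance $Kb$ of each remaining site there are $b$ stones that Breaker played immediately after busy turns.*

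This proves Theorem 1. Different sites give disjoint sets of stones, so there are at most as many remaining sites as busy turns. By (4) and Lemma 7,
$$\kappa T=O(W/b)=O(\delta\log(1/\delta)\,T),$$
which is false for small $\delta$.

*Proof of Lemma 8.* Let $\tau$ be the start of the sealing phase belonging to the site. Let $\Gamma$ consist of the first $Kb$ edges of the path from the site towards $s$ at time $\tau$. Since the site is far from $\Omega$, this path exists and its cells are ordinary. We consider only times up to $\tau$.

A *side path* at an inner cell $p$ of $\Gamma$ is a live path from $p$ using no edge of $\Gamma$. The *bush* at $p$ is the union of its side paths at the time in question. Parent edges never change, so whenever $p\in F_s$, its bush consists of descendants of $p$.

Call $p$ *hairy* if, at the start of some sealing phase, it lies in $F_s$ and has a side path with $r$ edges.

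**Step 1: at most $C_2$ cells are hairy.** Otherwise, by pigeonhole, there are such side paths from distinct cells $p_1,p_2$ to cells $z_1,z_2$, at times $\tau_1\le\tau_2$, with
$$|(z_1-p_1)-(z_2-p_2)|\le r/10 .$$
At time $\tau_2$ the first side path is live up to some cell $y$. Its remainder, if any, is a track of overhang at most $r/400$.

The live path from $y$ through $p_1$ and $p_2$ to $z_2$ has at least $|p_1-p_2|+r$ edges. Following the track and then going directly to $z_2$ gives a route with link length at most $|p_1-p_2|+r/10+1$. The path has fewer than $10^{-9}b$ pinched cells, so this contradicts Lemma 4(c).

**Step 2: an undisturbed stretch.** Take a longest subpath of $\Gamma$ without hairy cells. Delete $10b$ edges from each end to obtain $\Gamma'$.

The bush at a non-hairy cell $p$ never meets a hub, even during a bend. If it did, $p$ would lie in $F_s$, and the hub could not be $s$, because the parent edge of $p$ is on $\Gamma$. All other hubs are far away, so $p$ would be hairy.

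Nor does such a bush contain $t$ or another cell of $\Gamma$. A side path to either could not be pruned, so it would survive to time $\tau$ and give an $s$–$t$ path or a cycle.

No sealing phase prunes a stone in a bush based within $b$ of $\Gamma'$ along $\Gamma$. Such a stone would be within $r$ of $\Gamma$, so the turn would be deep. Its $Q_0$ has at most $4b$ cells and contains a stroke disjoint from $\Gamma$. That stroke would make a cell within $6b$ of $\Gamma'$ along $\Gamma$ hairy.

Say that a marker *touches* a subpath of $\Gamma$ if its territory contains a cell of that subpath or of its bushes. Every marker touching $\Gamma'$ is intact. Indeed, a marker is first damaged only by sealing or bending. Its surviving cells then lie in $F_s$ and keep their parent edges, so the damage would have occurred in one of the bushes just considered.

By (M3), a marker touching $\Gamma'$ at any time belongs to the history of a marker that, at time $\tau$, touches $\Gamma$ within $60H$ of the same place. Replacements never reduce total weight.

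**Step 3: a stretch of small weight.** At time $\tau$, let $Y$ be $\Gamma'$ together with its bushes. The bushes have depth below $r$, so $Y$ has at most $2Kb$ edges, by (1) and Lemma 4(a).

Let $w$ be the total weight of the markers touching $\Gamma'$. All but at most two have their territories in $Y$. By (M3), $\pi(Y)\le2w/h_0$. Lemma 5 gives
$$w-2H\le C_1(H+2w/h_0),$$
so $w\le C_3H$ with $C_3=2C_1+4$.

Choose $K$ so large that $\Gamma'$ contains more than $4C_3$ disjoint subpaths of length $(20h_0+2)b$. Each marker touches at most two of them. So one is touched by markers of total weight below $H/2$. Delete $b$ edges from each end of it to obtain a path $\gamma$ of length $20h_0b$. By Step 2,
$$\text{at every time up to }\tau,\text{ the markers touching }\gamma\text{ weigh less than }H/2\text{ in total.} \tag{5}$$

**Step 4: how $\gamma$ was completed.** Suppose that at the end of the marking phase of a turn that is not busy, between $1$ and $2b$ edges of $\gamma$ are still unplayed. The played edges form at most $2b+1$ runs, each with an end next to an unplayed edge.

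Take a run of length $\ell>5h_0$, and use the edge at its other end as a stalk. By Step 2, the rest of the run together with its bushes is a branch, of depth at least $\ell-1$.

This depth is less than $5H$. Otherwise it would contain a branch of depth exactly $5H$. By (5) this would allow a marking move of weight $H$, and such moves are never blocked.

Put $h=\lfloor(\ell-1)/5\rfloor$, so that $h_0\le h<H$ and $h\ge\ell/10$. Take a sub-branch $Q$ of depth $5h$. No unblocked marking move is available. So either the markers having a stone in $Q$ weigh more than $h/2$, or the move on $Q$ is blocked.

Different runs have disjoint bushes and are touched by different markers. By (5), the runs of the first kind have total length at most $10H$. The runs of length at most $5h_0$ have total length at most $5h_0(2b+1)$. Hence the blocked runs have total length at least $b$.

By (M4), at least $b/200$ cells within $5H$ of $\gamma$ are at distance less than $1000$ from pinched cells. Each pinched cell accounts for at most $2\cdot10^6$ of them. This gives more than $10^{-9}b$ pinched cells within $2Kb$ of the site, a contradiction.

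Finally, consider the last $b$ edges of $\gamma$ to be played. Each was played in a turn at whose start between $1$ and $2b$ edges of $\gamma$ were unplayed. So Maker's preceding turn was busy. ∎

## 7. Proof of Theorem 2

Exchange the names of the players. The player placing stones now moves first, with $b+c$ stones on his first turn and $b$ on each later turn. The other player has $m=\lceil(2-\varepsilon)b\rceil$ moves per turn and must make the origin's component finite.

Take $D=\mathbb Z^2$, viewing its vertices as the cells of the whole plane. Let $s$ be the origin, regarded as a hub with four exits and $\beta_0(s)=4$. There is no $t$. In (I), replace "joins $s$ to $t$" by "contains an infinite path from $s$".

She follows the strategy of Section 5. Once $s$ is finished she has won, by (I) applied to the set of all edges she has not claimed.

Suppose $s$ is not finished after $T=\lceil(1+c/b)/\varepsilon\rceil$ rounds. All budgets are now nonnegative, so
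$$2U\le\Phi\le4+2c+3\varepsilon bT-G .$$
Thus (3) holds with $M=N+1$. Take $\Omega$ to be the union of all hubs ever present.

Lemmas 6–8 now apply with one change: in Lemma 8, stones may also come from the first turn. These account for at most $1+c/b\le\varepsilon T$ further sites. The same contradiction follows, so she wins within $T$ rounds.

This proves the theorem for large biases. After decreasing $\varepsilon$, the remaining cases have ratio at least $2$ and follow from [3]. ∎
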